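\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[1]{\mathbf{#1}}

\begin{document}

\title{Transfer entropy and dissipation in bipartite systems:\\
sharp trade-offs for an autonomous Maxwell's demon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a stationary bipartite Markov process, the work that a demon extracts is at most the
information flow $h_x$, which is at most the transfer entropy rate $\T$. We strengthen the
second inequality by showing how much entropy production $\sigma$ is needed to approach it.
The result holds for all finite bipartite jump processes, including those with feedback, and
for the transfer entropy conditioned on the entire history of the demon. It contains one
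further property of the system, the largest stationary surprisal $\Lambda$ of the controlled
subsystem given the demon. At fixed $h_x/\T$ and to leading order in $1/\Lambda$ it reads
$\sigma\ge(h_x/\Lambda)\ln[\T/(\T-h_x)]$. A four state system attains this law, which
therefore fixes the best efficiency of a demon that converts a given fraction of $\T$ into
work. For linear Langevin systems of arbitrary dimension we obtain a sharp trade-off in which
$\Lambda$ does not appear.
\end{abstract}

\section{Introduction}

Maxwell's demon turns knowledge about thermal fluctuations into work. Stochastic
thermodynamics has made this exchange quantitative, both for externally operated feedback
loops and for autonomous devices \cite{parr15}. Two measures of information are central to
this theory. One is the transfer entropy \cite{schr00,ito13}, which depends on whole time
series. The other is the information flow, or learning rate
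\cite{alla09,hart14,horo14,bara14}, which depends only on instantaneous states.

Hartich, Barato and Seifert \cite{hart14} ordered these measures for a stationary bipartite
process with a subsystem $x$ and a demon $y$. They proved
\begin{equation}
-\sigma_x\le h_x\le\min\{\sigma_y,\T\},
\label{old}
\end{equation}
where $-\sigma_x$ is the rate at which $x$ draws entropy from its bath (the extracted work),
$h_x$ is the information flow, $\sigma_y$ is the heat released by the demon, and
$\T\equiv\T_{x\to y}$ is the transfer entropy rate. They also found that $\sigma_y$ and $\T$
cannot be ordered, and noted that $\T$ is a poor bound close to equilibrium.

Later work carried these inequalities over to diffusions \cite{sand14} and multipartite systems
\cite{horo15}, examined them without the bipartite structure \cite{chet19}, and identified the
gap $\T-h_x$ with a backward transfer entropy \cite{ito16}. The bound through $\T$ is still
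applied in its original form \cite{leig26}. Refinements of the other two inequalities are
available, in which current fluctuations or Fisher information enter \cite{tano23,mats25}.

The closest earlier results concern the sensory capacity $C\equiv h_x/\T$ and the efficiency
$\eta\equiv h_x/\sigma_y$. In \cite{hart16} it was shown that $C=1$ implies $\eta\le1/2$ (see
also \cite{mats18}). The same paper derived $C\le2\sqrt{\eta(1-\eta)}$ for a linear model of a
sensor with two variables and no feedback. To our knowledge no general relation is known for
$C<1$. The obstacle is that $y$ alone is not Markovian, so that $\T$ has no known closed form.
The computable single step transfer entropy $\overline\T$ bounds $\T$ from above
\cite{hart14}, whereas a trade-off requires a bound from below.

Here we prove such a relation for every value of $C$ and every finite bipartite jump process.
It contains the implication of \cite{hart16} as a limiting case, it has the correct order of
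magnitude near equilibrium, and it is asymptotically optimal, including its constant. We also
find the sharp relation for linear Langevin systems with any number of variables and with
feedback.

Sections \ref{sec2} and \ref{sec3} fix the notation and set up a balance relation for the
information stored in the history of $y$. The main inequality is stated and proved in
Sec.~\ref{sec4}, and its optimality is established with a four state system in
Sec.~\ref{sec5}. Linear Langevin systems are the subject of Sec.~\ref{sec6}, which is followed
by a conclusion. Two calculations are placed in the appendices.

\section{Bipartite systems and entropy production}
\label{sec2}

We consider a stationary, irreducible Markov jump process on finitely many states
$z=(\alpha,i)$, where $\alpha$ is the state of $x$ and $i$ that of $y$. A transition $z\to z'$
has rate $w_{zz'}$. It is either an $x$ jump $(\alpha,i)\to(\beta,i)$, with rate
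$w_i^{\alpha\beta}$, or a $y$ jump $(\alpha,i)\to(\alpha,j)$, with rate $w_{ij}^\alpha$. The
reverse of each allowed transition is allowed, and $k_BT=1$. We write $P_z$ for the stationary
distribution and $F_{zz'}\equiv P_zw_{zz'}$ for the fluxes. The symbols $\sum_x$ and $\sum_y$
denote sums over the allowed $x$ and $y$ jumps, taken as ordered pairs $(z,z')$.

The surprisal of $x$ given $y$, and its largest value, are
\begin{equation}
\lambda_z\equiv-\ln P(\alpha|i)\ge0,\qquad \Lambda\equiv\max_z\lambda_z .
\end{equation}
The number $\Lambda$ is a property of the stationary distribution and contains no time scale.
Following \cite{hart14}, we define
\begin{equation}
\sigma_x\equiv\sum\nolimits_xF_{zz'}\ln\frac{w_{zz'}}{w_{z'z}},\qquad
\sigma_y\equiv\sum\nolimits_yF_{zz'}\ln\frac{w_{zz'}}{w_{z'z}},
\end{equation}
and the information flow
\begin{equation}
h_x\equiv\sum\nolimits_xF_{zz'}(\lambda_{z'}-\lambda_z)
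=\sum\nolimits_yF_{zz'}(\lambda_z-\lambda_{z'}).
\label{hx}
\end{equation}
The two expressions agree because, by stationarity,
\begin{equation}
\sum_{z,z'}F_{zz'}(V_z-V_{z'})=0
\label{grad}
\end{equation}
for every state function $V$. The total entropy production $\sigma\equiv\sigma_x+\sigma_y$ is
the sum of the two nonnegative parts
\begin{equation}
s_x\equiv\sigma_x+h_x=\sum\nolimits_xF_{zz'}\ln\frac{F_{zz'}}{F_{z'z}},\qquad
s_y\equiv\sigma_y-h_x=\sum\nolimits_yF_{zz'}\ln\frac{F_{zz'}}{F_{z'z}}.
\label{partial}
\end{equation}

\section{Transfer entropy and the history of the demon}
\label{sec3}

Let $\rho_\alpha$ be the probability that $x(t)=\alpha$ given the whole history of $y$ up to
time $t$. An observer of this history sees $y$ jump from $i$ to $j$ at the rate
$\hat w_{ij}\equiv\sum_\alpha\rho_\alpha w_{ij}^\alpha$. While $y=i$, the filtering equation
\cite{brem81} reads
\begin{equation}
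\dot\rho_\alpha=\sum_{\beta\ne\alpha}\bigl(\rho_\beta w_i^{\beta\alpha}
-\rho_\alpha w_i^{\alpha\beta}\bigr)
-\rho_\alpha\sum_{j\ne i}\bigl(w_{ij}^\alpha-\hat w_{ij}\bigr),
\label{filter}
\end{equation}
and a jump $i\to j$ replaces $\rho_\alpha$ by $\rho_\alpha w_{ij}^\alpha/\hat w_{ij}$. We
denote by $\av{\cdot}_i$ the stationary average conditioned on $y(t)=i$. Likewise,
$\av{\cdot}_z$ and $\Pr_z$ are conditioned on the full state at time $t$ being $z$. In
continuous time the transfer entropy rate is \cite{spin17}
\begin{equation}
\T=\sum\nolimits_yF_{zz'}\av{\xi}_z,\qquad \xi\equiv\ln\frac{w_{ij}^\alpha}{\hat w_{ij}}.
\label{TE}
\end{equation}
Replacing $\rho_\alpha$ by $P(\alpha|i)$ in $\hat w_{ij}$ gives the upper bound $\overline\T$.

The advantage of the history over the present state of $y$ is measured by
\begin{equation}
\phi_z\equiv\frac{\rho_\alpha}{P(\alpha|i)},\qquad \ell_z\equiv\ln\phi_z .
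\end{equation}
By Bayes' rule, $\av{A}_z=\av{\phi_zA}_i$ for any functional $A$ of the history. In
particular, $\av{\phi_z}_i=1$. Together with $\rho_\alpha\le1$, this rule gives
\begin{equation}
\ell_z\le\lambda_z,\qquad \Pr\nolimits_z(\ell_z\le v)\le e^v .
\label{window}
\end{equation}
Up to an exponential tail, $\ell_z$ is thus confined to a window of width $\Lambda$.

We need two consequences of the stationarity of $(y,\rho)$, both proved in
Appendix~\ref{appA}. The first is
\begin{equation}
\T-h_x=\sum\nolimits_xF_{zz'}D_{zz'},\qquad
D_{zz'}\equiv\av{\phi_z\ln(\phi_z/\phi_{z'})}_i\ge0 .
\label{gap}
\end{equation}
This identity is a jump process form of the known entropy balance of a filter
\cite{maye84,mitt05}, and it gives back $h_x\le\T$.

For the second, let $\psi_z$ be nondecreasing, continuously differentiable functions on the
real line, with $\psi_z$ and $\psi_z'$ vanishing at $-\infty$. Put $L_z\equiv\ell_z+\zeta$,
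where $\zeta$ is a constant. Then
\begin{equation}
\sum\nolimits_xF_{zz'}X_{zz'}+\sum\nolimits_yF_{zz'}Y_{zz'}\le0,
\label{balance}
\end{equation}
where
\begin{align}
X_{zz'}&\equiv\av{(\psi_{z'}+\psi_{z'}')(L_{z'})-(\psi_z+\psi_z')(L_z)}_z,\label{X}\\
Y_{zz'}&\equiv\av{\psi_{z'}(L_z+\xi+\lambda_{z'}-\lambda_z)+e^{-\xi}\psi_z'(L_z)
-(\psi_z+\psi_z')(L_z)}_z.\label{Y}
\end{align}

\section{Inequalities between transfer entropy and dissipation}
\label{sec4}

\subsection{Main inequality}

Our main result is the following. \emph{Suppose that $h_x>0$. Let $a>0$ and $\kappa\ge1$ be
any numbers with}
\begin{equation}
\kappa e^a(\T-h_x)\le\T .
\label{cond}
\end{equation}
\emph{Then, for every $0<\delta<1/2$,}
\begin{equation}
(1-2\delta)^2h_x\le s_y+\left(\frac{\Lambda+3\ln(1/\delta)}{a}+\frac1\kappa\right)\sigma .
\label{main}
\end{equation}
The closer $h_x$ is to $\T$, the larger $a$ and $\kappa$ may be taken, and the more
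dissipation is required.

For the proof we use (\ref{balance}) with test functions built from the distribution of
$\ell_z$. This distribution is unknown, but only the bounds (\ref{window}) will be needed. The
balance relation limits how much the distribution can differ between neighboring states. On the
other hand, these differences, weighted with the probability currents, must add up to a
multiple of $h_x$. Hence the currents cannot be small.

\subsection{Test functions}

We let $\zeta$ be an independent exponential random variable with mean $1/\kappa$ and include
it in all averages. Define
\begin{equation}
g_z(v)\equiv\Pr\nolimits_z(L_z>v)=\av{\min\{1,e^{\kappa(\ell_z-v)}\}}_z,\qquad
G_z\equiv1+(e^a-1)g_z .
\end{equation}
The function $g_z$ is Lipschitz continuous, and strictly decreasing wherever $g_z<1$. Its
definition and (\ref{window}) imply
\begin{equation}
0\le-g_z'\le\kappa g_z\quad\text{a.e.},\qquad
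1-e^v\le g_z(v)\le e^{\kappa(\lambda_z-v)} .
\label{gprop}
\end{equation}
So $G_z$ decreases from $e^a$ to $1$ and has an inverse $Q_z$ on $(1,e^a)$. With
$g=(G-1)/(e^a-1)$, this inverse obeys
\begin{equation}
\ln(1-g)\le Q_z(G)\le\lambda_z+\kappa^{-1}\ln(1/g),
\label{Qbound}
\end{equation}
and is therefore integrable. We choose
\begin{equation}
\psi_z(v)\equiv\int_{-\infty}^v\left(\frac1{G_z(u)}-e^{-a}\right)\dd u .
\end{equation}
Since $0\le\psi_z'(v)\le1-g_z(v)\le\min\{1,e^v\}$, these functions are admissible and
(\ref{balance}) may be averaged over $\zeta$. The first bound in (\ref{gprop}) yields, almost
everywhere,
\begin{equation}
\psi_z'+\psi_z''\le\frac1{G_z}+\kappa\frac{G_z-1}{G_z^2}-e^{-a}
\le\kappa\frac{2G_z-1}{G_z^2}-e^{-a}\le\kappa-e^{-a}\equiv K .
\label{K}
\end{equation}
Finally, $g_z(L_z)$ is uniformly distributed on $[0,1]$ under $\Pr_z$. Consequently
$\av{\psi_z'(L_z)}_z$ has the same value for all $z$.

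\subsection{Contributions of the $x$ and $y$ jumps}

Consider an $x$ jump $z\to z'$, and set $f(\phi)=\phi\,\psi_{z'}(\ln\phi+\zeta)$. By
(\ref{K}), the function $K\phi\ln\phi-f(\phi)$ is convex. Its value at $\phi_z$ lies above its
tangent at $\phi_{z'}$, which means
\begin{equation}
\phi_z(\psi_{z'}+\psi_{z'}')(L_{z'})\ge\phi_z\psi_{z'}(L_z)+\phi_{z'}\psi_{z'}'(L_{z'})
-K\left(\phi_z\ln\frac{\phi_z}{\phi_{z'}}-\phi_z+\phi_{z'}\right).
\end{equation}
If $\phi_{z'}=0$, then almost surely $\phi_z=0$, because $D_{zz'}$ is finite by (\ref{gap}),
and both sides vanish. We take the average $\av{\cdot}_i$ and insert the result in (\ref{X}).
The terms $\av{\psi_{z'}'(L_{z'})}_{z'}$ and $\av{\psi_z'(L_z)}_z$ cancel, leaving
\begin{equation}
X_{zz'}+KD_{zz'}\ge\av{\psi_{z'}(L_z)-\psi_z(L_z)}_z
=\int\frac{G_z-1}{e^a-1}\left(\frac1{G_{z'}}-\frac1{G_z}\right)\dd v .
\label{Xbound}
\end{equation}
The last step uses $\av{\psi(L_z)}_z=\int\psi'g_z\,\dd v$. Integrals without limits run over
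the real line.

For a $y$ jump we have to eliminate the unknown $\xi$. The map
\begin{equation}
\chi_z(v)\equiv v-\lambda_z+\ln\psi_z'(v)
\end{equation}
is a continuous increasing bijection from $\{v:g_z(v)<1\}$ onto the real line. Under $\Pr_z$,
its domain contains $L_z$ almost surely. We introduce
\begin{equation}
\Gamma_z\equiv G_z\circ\chi_z^{-1},\qquad
\tilde\psi_z(\tau)\equiv\min_v\left[\psi_z(v)+e^{\tau+\lambda_z-v}\right].
\end{equation}
The bracket is strictly convex in $v$, with its minimum at $v=\chi_z^{-1}(\tau)$.
Differentiating at the minimum gives $\tilde\psi_z'=1/\Gamma_z-e^{-a}$. The trial value
$v=\tau/2$ shows that $\tilde\psi_z$ vanishes at $-\infty$.

Now put $\tau=\chi_z(L_z)$, so that $(\psi_z+\psi_z')(L_z)=\tilde\psi_z(\tau)$. With
$v=L_z+\xi+\lambda_{z'}-\lambda_z$, the first two terms in (\ref{Y}) equal
$\psi_{z'}(v)+e^{\tau+\lambda_{z'}-v}$. This is at least $\tilde\psi_{z'}(\tau)$, whatever the
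value of $\xi$. The tail function of $\tau$ is $(\Gamma_z-1)/(e^a-1)$, and hence
\begin{equation}
Y_{zz'}\ge\av{\tilde\psi_{z'}(\tau)-\tilde\psi_z(\tau)}_z
=\int\frac{\Gamma_z-1}{e^a-1}\left(\frac1{\Gamma_{z'}}-\frac1{\Gamma_z}\right)\dd v .
\label{Ybound}
\end{equation}
The inverse of $\Gamma_z$ on $(1,e^a)$ is
\begin{equation}
\Gamma_z^{-1}(G)=Q_z(G)-\lambda_z+\ln(1/G-e^{-a}).
\label{inverse}
\end{equation}

\subsection{Summation over the network}

To each transition $z\to z'$ we attach a pair of functions $(H,\tilde H)$, equal to
$(G_z,G_{z'})$ for an $x$ jump and to $(\Gamma_z,\Gamma_{z'})$ for a $y$ jump. Let $\Theta$ be
a Lipschitz function on $[1,e^a]$. Since $G<H(v)$ is equivalent to $v<H^{-1}(G)$, Fubini's
theorem gives
\begin{equation}
\int\bigl[\Theta(H)-\Theta(\tilde H)\bigr]\dd v
=\int_1^{e^a}\Theta'(G)\bigl[H^{-1}(G)-\tilde H^{-1}(G)\bigr]\dd G .
\end{equation}
The difference of the inverses is $Q_z-Q_{z'}$ for an $x$ jump. By (\ref{inverse}), it is
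$Q_z-Q_{z'}-(\lambda_z-\lambda_{z'})$ for a $y$ jump. Relations (\ref{hx}) and (\ref{grad})
then lead to the sum rule
\begin{equation}
\sum_{z,z'}F_{zz'}\int\bigl[\Theta(H)-\Theta(\tilde H)\bigr]\dd v
=-h_x\bigl[\Theta(e^a)-\Theta(1)\bigr],
\label{sumrule}
\end{equation}
which we use twice.

First, we take $\Theta(G)=\ln G+1/G$ and write $k\equiv\ln(H/\tilde H)$. Then
\begin{equation}
(H-1)\left(\frac1{\tilde H}-\frac1H\right)=e^k-1-k+\Theta(H)-\Theta(\tilde H).
\end{equation}
Inserting (\ref{Xbound}) and (\ref{Ybound}) in (\ref{balance}), and using (\ref{gap}) and
(\ref{sumrule}), we find
\begin{equation}
\sum_{z,z'}F_{zz'}\int(e^k-1-k)\,\dd v\le(a+e^{-a}-1)h_x+(e^a-1)K(\T-h_x)\le ah_x .
\label{energy}
\end{equation}
The last step follows from $(e^a-1)K=(1-e^{-a})(\kappa e^a-1)$ and from condition
(\ref{cond}), which says that $(\kappa e^a-1)(\T-h_x)\le h_x$.

We now combine each transition with its reverse into a link, with fluxes $F_\pm$ and current
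$J=F_+-F_-$. Reversal changes the sign of $k$. Let $m\equiv J/\ln(F_+/F_-)$, with $m=F_+$ if
$J=0$. Then
\begin{equation}
F_+(e^k-1-k)+F_-(e^{-k}-1+k)\ge mk^2 .
\label{parabola}
\end{equation}
This is the quadratic bound behind the thermodynamic uncertainty relation \cite{ging16}. To
check it, put $b=\frac12\ln(F_+/F_-)$, so that the left side is
$2\sqrt{F_+F_-}\,[\cosh(k+b)-\cosh b-k\sinh b]$. The convex function $u\mapsto\cosh\sqrt u$
lies above its tangent at $u=b^2$, so the bracket is at least $k^2\sinh b/(2b)$. From
(\ref{energy}) and (\ref{parabola}) we obtain
\begin{equation}
\sum_{\rm links}m\int k^2\,\dd v\le ah_x .
\label{quad}
\end{equation}

Second, we take for $\Theta(G)$ the function $\ln G$ clipped to the interval
$[\delta a,(1-\delta)a]$, and we set $\bar k\equiv\Theta(H)-\Theta(\tilde H)$. Then
$|\bar k|\le|k|$, and (\ref{sumrule}) becomes
\begin{equation}
\sum_{\rm links}J\int\bar k\,\dd v=-(1-2\delta)ah_x .
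\label{lin}
\end{equation}
It remains to bound the support of $\bar k$. For $\delta a\le\ln G\le(1-\delta)a$ we have
$\delta e^{-a}\le g\le1-\delta$, and (\ref{Qbound}) gives
\begin{equation}
\ln\delta\le Q_z(G)\le\lambda_z+a/\kappa+\ln(1/\delta).
\end{equation}
As $0\le\lambda_z\le\Lambda$, each of $Q_z(G)$ and $Q_z(G)-\lambda_z$ stays in an interval of
length $\Lambda+a/\kappa+2\ln(1/\delta)$ that does not depend on $z$. Over the same range of
$G$, the last term of (\ref{inverse}) varies by
\begin{equation}
\ln\frac{e^{(1-\delta)a}-1}{e^{\delta a}-1}\le a+\ln(1/\delta).
\end{equation}
Therefore $\bar k$ vanishes outside an interval of length
$R\equiv\Lambda+a/\kappa+3\ln(1/\delta)$ on an $x$ link, and outside an interval of length
$R+a$ on a $y$ link.

By (\ref{partial}), the sum of $J^2/m$ is $s_x$ over the $x$ links and $s_y$ over the $y$
links. We apply the Cauchy--Schwarz inequality to the sum and the integral in (\ref{lin})
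together. With (\ref{quad}), the result is
\begin{equation}
\bigl[(1-2\delta)ah_x\bigr]^2\le\bigl[Rs_x+(R+a)s_y\bigr]\,ah_x=(R\sigma+as_y)\,ah_x .
\end{equation}
Division by $a^2h_x$ completes the proof of (\ref{main}).

\subsection{Comparison with the earlier bounds}

For $\kappa=1$, condition (\ref{cond}) allows every $0<a\le\ln[1/(1-C)]$, where $C=h_x/\T$.
Using $s_y\le\sigma$ we get
\begin{equation}
\frac{\sigma}{h_x}\ge\frac{(1-2\delta)^2a}{\Lambda+3\ln(1/\delta)+2a}.
\label{cost}
\end{equation}
Whenever $(1-2\delta)^2h_x>2\sigma$, we can solve for $a$ and obtain a strict improvement of
(\ref{old}),
\begin{equation}
-\sigma_x\le h_x\le\T\left[1-\exp\left(
-\frac{[\Lambda+3\ln(1/\delta)]\,\sigma}{(1-2\delta)^2h_x-2\sigma}\right)\right].
\label{expform}
\end{equation}
A simpler form, valid whenever $h_x>0$, follows from (\ref{cost}) with $a=C\le1$ and
$\delta=1/7$:
\begin{equation}
-\sigma_x\le h_x\le\sqrt{2(\Lambda+8)\,\sigma\,\T}.
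\label{geo}
\end{equation}
Near equilibrium, $h_x$ is generically of first order in the driving force, $\sigma$ is of
second order, and $\T$ tends to a positive constant. Unlike $h_x\le\T$, the bound (\ref{geo})
therefore has the correct order in linear response.

If $C=1$, then $a$ and $\kappa$ are unrestricted. Sending both to infinity and then $\delta$
to zero, we get $h_x\le s_y$. This is the bound $\eta\le1/2$ of \cite{hart16}. Inequality
(\ref{main}) also shows that this bound is stable. Suppose that $\sigma_x\le0$, which covers
working demons as well as sensors of an equilibrium signal. Then $\sigma\le\sigma_y$, and the
choice $\kappa=e^a=(1-C)^{-1/2}$ gives
\begin{equation}
\bigl[1+(1-2\delta)^2\bigr]\eta\le1+\sqrt{1-C}+\frac{2\Lambda+6\ln(1/\delta)}{\ln[1/(1-C)]}.
\end{equation}
Hence $\limsup\eta\le1/2$ along any sequence of such systems with $C\to1$ and bounded
$\Lambda$, regardless of the time scales and of the number of states of the demon.

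\section{Optimality: a four state system}
\label{sec5}

Fix $0<C_0<1$. Let $S(C_0,\Lambda_0)$ be the infimum of $\sigma/h_x$ over all finite bipartite
systems with $h_x\ge C_0\T>0$ and $\Lambda\le\Lambda_0$. We show that, \emph{as
$\Lambda_0\to\infty$,}
\begin{equation}
S(C_0,\Lambda_0)=\frac1{\Lambda_0}\ln\frac1{1-C_0}
+\Or\!\left(\frac{\ln\Lambda_0}{\Lambda_0^2}\right),
\label{sharp}
\end{equation}
\emph{and that the same holds if $h_x$ is replaced by $-\sigma_x$ throughout the definition of
$S$.} The lower bound is (\ref{cost}) with $a=\ln[1/(1-C_0)]$ and $\delta=1/\Lambda_0$. It
covers both versions because $-\sigma_x\le h_x$.

For the upper bound we use the model of \cite{hart14}, in which $x$ and $y$ take two values
each. The variable $x$ flips at rate $\gamma_x(1-q_x)$ if $x=y$ and at rate $\gamma_xq_x$
otherwise. The corresponding rates for $y$ are $\gamma_y(1-q_y)$ and $\gamma_yq_y$. The
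stationary probability of $x=y$ is $p=(\gamma_xq_x+\gamma_yq_y)/(\gamma_x+\gamma_y)$.

We set $q_x=q$ and $q_y=(1-c)q$, and let $q\to0$ at fixed $\gamma_x$ and $\gamma_y$. All
estimates are uniform for $c$ in compact subsets of $(0,1)$. We have
$\Lambda=\ln(1/p)=\ln(1/q)+\Or(1)$. With $\gamma\equiv\gamma_x\gamma_y/(\gamma_x+\gamma_y)$,
the net rate at which $x$ jumps align the two variables is $\gamma_x(q_x-p)=\gamma cq$. Thus
\begin{align}
-\sigma_x&=\gamma cq\ln\frac{1-q_x}{q_x}=\gamma cq\,[\Lambda+\Or(1)],\label{fourW}\\
\sigma&=\gamma cq\ln\frac{q_x(1-q_y)}{q_y(1-q_x)}
=\gamma cq\left[\ln\frac1{1-c}+\Or(q)\right].\label{fourS}
\end{align}

To estimate $\T$, let $w$ be the present flip rate of $y$ and $\hat w$ its mean given the
history of $y$. For any positive functional $u$ of this history,
\begin{equation}
\T\le\av{w\ln(w/u)-w+u},
\label{trial}
\end{equation}
because the two sides differ by $\av{\hat w\ln(\hat w/u)-\hat w+u}\ge0$. Let
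$r=\gamma_x(1-q_x)+\gamma_y(1-q_y)$ be the escape rate from a state with $x=y$, and let
$t_0=(\ln\Lambda)/r$. We choose $u=\gamma_y$ if $y$ has jumped during the preceding time
$t_0$, and $u=\gamma_yq$ otherwise. The mean jump rate of $y$ is at most $2\gamma_yq$, so that
$\av{u}=\Or(q\ln\Lambda)$.

Where $w\le u$, the quantity averaged in (\ref{trial}) is at most $u$. The case $w>u$ requires
$x=y$ and no recent $y$ jump, and there the quantity is at most $\gamma_y\ln(1/q)$. In this
case either no jump at all has occurred during the time $t_0$, or the last jump was an
aligning $x$ jump. The probabilities of these events are $pe^{-rt_0}=p/\Lambda$ and at most
$\gamma_xq/r$. Therefore
\begin{equation}
\T\le\gamma_y\left(\frac p\Lambda+\frac{\gamma_xq}r\right)\ln\frac1q+\Or(q\ln\Lambda)
=\gamma q\,[\Lambda+\Or(\ln\Lambda)].
\label{fourT}
\end{equation}

By (\ref{fourW}) and (\ref{fourT}), $-\sigma_x/\T\ge c-\Or(\ln\Lambda/\Lambda)$. We take
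$c=C_0+M\ln\Lambda_0/\Lambda_0$ with a sufficiently large constant $M$, and adjust $q$ so that
$\Lambda=\Lambda_0$. Then $h_x\ge-\sigma_x\ge C_0\T$. The ratio of (\ref{fourS}) to
(\ref{fourW}) gives the upper bound in (\ref{sharp}) for both versions. In particular, the
best efficiency of a demon with $\Lambda\le\Lambda_0$ that converts at least a fraction $C_0$
of its transfer entropy into work is
\begin{equation}
\sup\frac{-\sigma_x}{\sigma_y}=1-\frac1{\Lambda_0}\ln\frac1{1-C_0}
+\Or\!\left(\frac{\ln\Lambda_0}{\Lambda_0^2}\right).
\label{besteff}
\end{equation}

The example also explains the form of (\ref{main}). If $q\to0$ and then $c\to1$, all ratios
among $-\sigma_x$, $h_x$, $\sigma_y$ and $\T$ tend to one. A parameter such as $\Lambda$ is
therefore unavoidable, and the linear growth of the factor $\Lambda+8$ in (\ref{geo}) cannot
be reduced.

Moreover, the optimum is reached for every ratio $\gamma_y/\gamma_x$. As $q\to0$, the share
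$s_y/\sigma$ tends to $\ln(p/q_y)/\ln(q_x/q_y)$, which is arbitrarily small for a fast demon.
So $\sigma$ cannot be replaced by $s_y$ in (\ref{main}). In addition,
$\overline\T=\gamma_yp\,[\Lambda+\Or(1)]$ exceeds the right side of (\ref{fourT})
asymptotically by the factor $1+(1-c)\gamma_y/\gamma_x$. Our bound thus remains tight where
the single step approximation to $\T$ fails by an arbitrarily large factor.

\section{Linear Langevin systems}
\label{sec6}

For Gaussian variables the surprisal is unbounded, but linearity can take the place of
$\Lambda$. Let $x$ and $y$ be vectors of arbitrary finite dimensions obeying the stable system
\begin{equation}
\begin{aligned}
\dd x&=(\mat A_{xx}x+\mat A_{xy}y)\,\dd t+\sqrt{2\mat D_x}\,\dd W_x,\\
\dd y&=(\mat A_{yx}x+\mat A_{yy}y)\,\dd t+\sqrt{2\mat D_y}\,\dd W_y,
\end{aligned}
\label{langevin}
\end{equation}
with independent Wiener processes and positive definite $\mat D_x$ and $\mat D_y$. Let $P$ be
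the stationary density. The local mean velocity of $x$ is
$\nu_x=\mat A_{xx}x+\mat A_{xy}y-\mat D_x\nabla_x\ln P$, and $\nu_y$ is defined in the same
way. The rates of the previous sections become \cite{alla09,sand14,hart16,newt16}
\begin{equation}
\begin{aligned}
s_x&=\av{\nu_x^\top\mat D_x^{-1}\nu_x}, & h_x&=-\av{\nu_x\cdot\nabla_x\ln P},\\
s_y&=\av{\nu_y^\top\mat D_y^{-1}\nu_y}, &\qquad
\T&=\tfrac14\tr\bigl(\mat D_y^{-1}\mat A_{yx}\mat R\mat A_{yx}^\top\bigr),
\end{aligned}
\label{linrates}
\end{equation}
where $\mat R$ is the covariance of $x$ given the history of $y$. As before,
$\sigma_x=s_x-h_x$ and $\sigma_y=s_y+h_x$.

In Appendix~\ref{appB} we prove that \emph{every system of the form (\ref{langevin})
satisfies}
\begin{equation}
h_x^2\le s_y(2\T-h_x)+2\sqrt{s_y\,\sigma\,\T(\T-h_x)}.
\label{linear}
\end{equation}
\emph{For any prescribed $s_x>0$ and $0<s_y\le h_x$, equality is approached by systems with
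scalar $x$ and $y$.} For $s_y\ge h_x>0$, relation (\ref{linear}) already follows from
$h_x\le\T$.

We note two consequences for $h_x>0$. Since $s_y\le\sigma$, relation (\ref{linear}) gives
$h_x\le\sqrt\sigma\,(\sqrt\T+\sqrt{\T-h_x})$, that is,
\begin{equation}
\sqrt\T-\sqrt{\T-h_x}\le\sqrt\sigma .
\end{equation}
If $\sigma\le\T$, this implies $\sigma_y\le h_x+\sigma\le2\sqrt{\sigma\T}$. If $\sigma>\T$,
the bound $\sigma_y\le2\sqrt{\sigma\T}$ is trivial as long as $\sigma_y\le2\T$. Hence
\begin{equation}
-\sigma_x\le\sigma_y-\frac{\sigma_y^2}{4\T}\qquad\text{for }\sigma_y\le2\T .
\label{merged}
\end{equation}
For $0<\sigma_y<2\T$ the right side lies strictly below both $\sigma_y$ and $\T$. The two
bounds in (\ref{old}) that cannot be ordered thus merge into one that is stronger than either.

Next, suppose that $\sigma_x\le0$ and $\eta\ge1/2$. We choose the unit of time so that $h_x=1$
and write $s_y=b^2$, with $b^2=(1-\eta)/\eta\le1$. Relation (\ref{linear}) excludes $b=0$, and
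it remains true if $\sigma$ is replaced by the larger number $\sigma_y=1+b^2$. Its right side
then increases strictly with $\T$ and equals one at $\T=(1+b^2)/(2b)$. Therefore
\begin{equation}
C\le2\sqrt{\eta(1-\eta)}\qquad\text{for }\eta\ge1/2 .
\end{equation}
In \cite{hart16} this curve was derived for a model with two variables and supported
numerically for a sensor with one additional memory variable. We see that no linear sensor of
an equilibrium signal can cross it, however many memory variables it has.

\section{Conclusion}

We have shown that the information flow, and with it the extracted work, can approach the
transfer entropy rate only at a definite cost in entropy production. Inequality (\ref{main})
quantifies this cost for all finite bipartite jump processes. It sharpens the bound $h_x\le\T$
of \cite{hart16} to (\ref{expform}) and (\ref{geo}), and it extends the general trade-off of
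\cite{hart16} from the single point $C=1$ to all sensory capacities. The four state system
shows that the result is asymptotically exact, which yields the optimal efficiency
(\ref{besteff}). For linear Langevin systems the sharp relation is (\ref{linear}), in every
dimension.

For jump processes our optimality statement concerns large $\Lambda$ at fixed $C$. We have not
determined the exact optimum at small $\Lambda$, nor whether the logarithm in the error term
of (\ref{sharp}) is needed.

\appendix

\section{Proof of relations (\ref{gap}) and (\ref{balance})}
\label{appA}

Let $f_z$ be continuously differentiable on $[0,\infty)$, and consider the bounded observable
$\sum_\alpha P(\alpha|i)f_{(\alpha,i)}(\phi_{(\alpha,i)})$ with $i=y(t)$. By (\ref{filter})
and the jump rule, its expected rate of change given the history is a sum of two kinds of
terms. Each pair $z=(\alpha,i)$, $z'=(\beta,i)$ contributes
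\begin{equation}
\rho_\alpha w_i^{\alpha\beta}\bigl[f_{z'}'(\phi_{z'})-f_z'(\phi_z)\bigr].
\label{Ax}
\end{equation}
Each pair $z=(\alpha,i)$, $z'=(\alpha,j)$ contributes, with $w=w_{ij}^\alpha$ and
$\hat w=\hat w_{ij}$,
\begin{equation}
\hat w\left[P(\alpha|j)f_{z'}\!\left(\frac{\rho_\alpha w}{\hat wP(\alpha|j)}\right)
-P(\alpha|i)f_z(\phi_z)\right]-(w-\hat w)\rho_\alpha f_z'(\phi_z),
\label{Ay}
\end{equation}
which is read as zero if $\hat w=0$. The stationary average of the sum of all these terms
vanishes. In this average, a factor $\rho_\alpha w_{zz'}$ produces $F_{zz'}\av{\cdot}_z$.

For (\ref{balance}) we take $f_z(\phi)=\phi\,\psi_z(\ln\phi+\zeta)$, so that
$f_z'(\phi_z)=(\psi_z+\psi_z')(L_z)$ and $f_z(0)=f_z'(0)=0$. The average of (\ref{Ax}) is
$F_{zz'}X_{zz'}$. For $w>0$, expression (\ref{Ay}) equals
\begin{equation}
\rho_\alpha w\bigl[\psi_{z'}(L_z+\xi+\lambda_{z'}-\lambda_z)-\psi_z(L_z)
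-(1-e^{-\xi})\psi_z'(L_z)\bigr],
\end{equation}
whose average is $F_{zz'}Y_{zz'}$. For $w=0$ it equals $\rho_\alpha\hat w\,\psi_z'(L_z)\ge0$.
Dropping these last terms proves (\ref{balance}).

For (\ref{gap}) we take $f_z(\phi)=(\phi+\varepsilon)\ln(\phi+\varepsilon)$ and let
$\varepsilon\downarrow0$. Expression (\ref{Ay}) converges uniformly to
\begin{equation}
\rho_\alpha w(\xi+\lambda_{z'}-\lambda_z)-\rho_\alpha(w-\hat w).
\end{equation}
The second term vanishes upon summation over $\alpha$. By (\ref{hx}) and (\ref{TE}), the first
term gives $\T-h_x$ in total. Expression (\ref{Ax}) is
$\rho_\alpha w_i^{\alpha\beta}\ln[(\phi_{z'}+\varepsilon)/(\phi_z+\varepsilon)]$. Its positive
part is uniformly bounded, and its negative part increases as $\varepsilon$ decreases. Its
average therefore tends to $-F_{zz'}D_{zz'}$, which proves (\ref{gap}).

\section{Proof of relation (\ref{linear})}
\label{appB}

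The rates (\ref{linrates}) are invariant under separate linear changes of the coordinates $x$
and $y$. We use this freedom to make $\mat D_y$ and the covariance of $x$ given the present
$y$ equal to identity matrices. Then $x=\mat Ky+\epsilon$, where $\epsilon$ is a standard
normal vector independent of $y$. A further rotation of $x$ makes $\mat R$ diagonal. Its
entries satisfy $0\le r_n\le1$, because the history includes the present value of $y$. We
denote the diagonal entries of $\mat D_x$ by $D_n$.

We have $\nabla_x\ln P=-\epsilon$. Up to terms that depend only on $y$,
$\nabla_y\ln P=\mat K^\top\epsilon$, $\nu_x=\mat U\epsilon$ and $\nu_y=\mat V\epsilon$, where
\begin{equation}
\mat U=\mat A_{xx}+\mat D_x,\qquad \mat V=\mat A_{yx}-\mat K^\top .
\end{equation}
Let $c_n$ and $v_n$ be the $n$th columns of $\mat A_{yx}$ and $\mat V$, and define
\begin{equation}
h_n=U_{nn},\qquad T_n=\tfrac14r_n|c_n|^2,\qquad b_n=|v_n|^2,\qquad e_n=b_n+h_n^2/D_n .
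\end{equation}
The Cauchy--Schwarz inequality, applied to each column of $\mat U$, gives
$s_x\ge\tr(\mat U^\top\mat D_x^{-1}\mat U)\ge\sum_nh_n^2/D_n$. Therefore
\begin{equation}
\sum_nh_n=h_x,\qquad \sum_nT_n=\T,\qquad \sum_nb_n\le s_y,\qquad \sum_ne_n\le\sigma .
\label{sums}
\end{equation}

The drift of $\epsilon$ is $(\mat A_{xx}-\mat K\mat A_{yx})\epsilon$ plus a function of $y$,
and its diffusion matrix is $\mat D_x+\mat K\mat K^\top$. Since its covariance is stationary,
$\mat U-\mat K\mat V$ is antisymmetric. The diagonal entries give $h_n=(c_n-v_n)\cdot v_n$, so
that
\begin{equation}
(h_n+b_n)^2=(c_n\cdot v_n)^2\le b_n|c_n|^2 .
\label{CS}
\end{equation}
The matrix $\mat R$ solves the stationary Kalman--Bucy equation \cite{lipt01}
\begin{equation}
\mat A_{xx}\mat R+\mat R\mat A_{xx}^\top+2\mat D_x
-\tfrac12\mat R\mat A_{yx}^\top\mat A_{yx}\mat R=0 .
\end{equation}
Its diagonal entries read $(h_n-D_n-T_n)r_n+D_n=0$. Hence $r_n>0$, and
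\begin{equation}
B_n\equiv T_n-h_n=D_n(1/r_n-1)\ge0,\qquad |c_n|^2=4T_n(1+B_n/D_n).
\end{equation}
We insert this in (\ref{CS}), multiply by $h_n^2$, and use $(T_n+B_n)^2-h_n^2=4T_nB_n$. The
result is
\begin{equation}
\bigl[h_n^2-b_n(T_n+B_n)\bigr]^2\le4b_ne_nT_nB_n .
\label{mode}
\end{equation}
Thus $|h_n|\le\Phi(b_n,e_n,T_n,B_n)$, where
\begin{equation}
\Phi(b,e,T,B)\equiv\left[b(T+B)+2\sqrt{beTB}\right]^{1/2}.
\end{equation}

To sum over $n$ we show that $\Phi$ is concave. By continuity it suffices to consider positive
arguments. For any $\theta>0$, $\Phi^2$ is the quadratic form of the matrix
\begin{equation}
\begin{pmatrix}b&\sqrt{be/\theta}\\ \sqrt{be/\theta}&b/\theta\end{pmatrix}
\end{equation}
evaluated on the vector $(\sqrt T,\sqrt{\theta B})$. The larger eigenvalue of this matrix,
\begin{equation}
\mu_\theta=\tfrac12(1+1/\theta)\,b+\sqrt{b\left[\tfrac14(1-1/\theta)^2b+e/\theta\right]},
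\end{equation}
is concave in $(b,e)$, and $\Phi\le\sqrt{(T+\theta B)\mu_\theta}$. Equality holds for
$\theta=(b+\sqrt{beT/B})/(b+\sqrt{beB/T})$, because the vector is then a positive eigenvector.
So $\Phi$ is a minimum of geometric means of nonnegative concave functions, and is itself
concave.

Being also homogeneous of degree one, $\Phi$ is superadditive. It is nondecreasing in each
argument. With (\ref{sums}) we conclude that
\begin{equation}
|h_x|\le\sum_n\Phi(b_n,e_n,T_n,B_n)\le\Phi(s_y,\sigma,\T,\T-h_x),
\end{equation}
which is (\ref{linear}).

For the statement on equality, take scalar variables with $D_y=1$, $D_x=D$ and
\begin{equation}
P\propto\exp\left[-\frac{(x-Ky)^2}2-\frac{y^2}{2\Sigma}\right].
\end{equation}
Choose the drifts $D\partial_x\ln P+V\partial_y\ln P$ for $x$ and
$\partial_y\ln P-V\partial_x\ln P$ for $y$. This linear system has the stationary density $P$
and is therefore stable. Its rates are $s_y=V^2$, $h_x=VK$ and $s_x=(h_x^2+V^2/\Sigma)/D$, so
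that $V$, $K$ and $D$ can be matched to the prescribed values for every $\Sigma$.

For scalars, (\ref{CS}) and (\ref{mode}) are equalities. Furthermore,
$4s_y\T\le(h_x+s_y)^2$, so $\T$ stays bounded, and $s_y\le h_x$ gives
$2s_y(2\T-h_x)\le h_x^2+s_y^2\le2h_x^2$. The bracket in (\ref{mode}) is thus nonnegative, and
$h_x=\Phi(s_y,e_1,\T,\T-h_x)$. Since $e_1\to\sigma$ as $\Sigma\to\infty$, equality in
(\ref{linear}) is approached.

\begin{thebibliography}{99}\footnotesize
\bibitem{parr15} Parrondo J M R, Horowitz J M and Sagawa T, 2015 \textsl{Nat. Phys.} \textbf{11} 131
\bibitem{schr00} Schreiber T, 2000 \textsl{Phys. Rev. Lett.} \textbf{85} 461
\bibitem{ito13} Ito S and Sagawa T, 2013 \textsl{Phys. Rev. Lett.} \textbf{111} 180603
\bibitem{alla09} Allahverdyan A E, Janzing D and Mahler G, 2009 \textsl{J. Stat. Mech.} P09011
\bibitem{hart14} Hartich D, Barato A C and Seifert U, 2014 \textsl{J. Stat. Mech.} P02016 (arXiv:1402.0419)
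\bibitem{horo14} Horowitz J M and Esposito M, 2014 \textsl{Phys. Rev. X} \textbf{4} 031015
\bibitem{bara14} Barato A C, Hartich D and Seifert U, 2014 \textsl{New J. Phys.} \textbf{16} 103024
\bibitem{sand14} Horowitz J M and Sandberg H, 2014 \textsl{New J. Phys.} \textbf{16} 125007
\bibitem{horo15} Horowitz J M, 2015 \textsl{J. Stat. Mech.} P03006 (arXiv:1501.05549)
\bibitem{chet19} Ch\'etrite R, Rosinberg M L, Sagawa T and Tarjus G, 2019 \textsl{J. Stat. Mech.} 114002 (arXiv:1905.06216)
\bibitem{ito16} Ito S, 2016 \textsl{Sci. Rep.} \textbf{6} 36831 (arXiv:1605.00301)
\bibitem{leig26} Leighton M P, Betancourt J M, Emonet T, Machta B B and Abbott M C, 2026 arXiv:2607.16639
\bibitem{tano23} Tanogami T, Van Vu T and Saito K, 2023 \textsl{Phys. Rev. Research} \textbf{5} 043280 (arXiv:2305.18914)
\bibitem{mats25} Matsumoto K, Sasa S and Dechant A, 2025 arXiv:2504.09981
\bibitem{hart16} Hartich D, Barato A C and Seifert U, 2016 \textsl{Phys. Rev. E} \textbf{93} 022116 (arXiv:1509.02111)
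\bibitem{mats18} Matsumoto T and Sagawa T, 2018 \textsl{Phys. Rev. E} \textbf{97} 042103 (arXiv:1711.00264)
\bibitem{brem81} Br\'emaud P, 1981 \textsl{Point Processes and Queues: Martingale Dynamics} (New York: Springer)
\bibitem{spin17} Spinney R E, Prokopenko M and Lizier J T, 2017 \textsl{Phys. Rev. E} \textbf{95} 032319 (arXiv:1610.08192)
\bibitem{maye84} Mayer-Wolf E and Zakai M, 1984 in \textsl{Filtering and Control of Random Processes} (Berlin: Springer) p 164
\bibitem{mitt05} Mitter S K and Newton N J, 2005 \textsl{J. Stat. Phys.} \textbf{118} 145
\bibitem{ging16} Gingrich T R, Horowitz J M, Perunov N and England J L, 2016 \textsl{Phys. Rev. Lett.} \textbf{116} 120601
\bibitem{newt16} Newton N J, 2016 arXiv:1604.01969
\bibitem{lipt01} Liptser R S and Shiryaev A N, 2001 \textsl{Statistics of Random Processes} 2nd edn (Berlin: Springer)
\end{thebibliography}

\end{document}
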